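# Exponential error rates and the sharp sparsity threshold for spectral clustering in stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-means applied to the $K$ leading eigenvectors of the adjacency matrix of a stochastic block model. Let $\gamma$ be the smallest nonzero singular value of the matrix of edge probabilities, let $\alpha$ be its largest entry, and put $s=\gamma^2/(n\alpha)$. Lei and Rinaldo bounded the clustering error by $O(K/s)$ when $s\gtrsim K$ and $n\alpha\ge\log n$. We prove that the error is at most $e^{-cs}$ as soon as $s$ exceeds a constant and $\gamma^2\log s\ge(1+\eta)\log n$. Nothing is assumed about the number of communities, their sizes or the condition number. The constant 1 in the threshold cannot be lowered, but below it the same bound holds after trimming nodes of high degree. In the planted partition model the method attains the minimax exponent, with its sharp constant, for growing $K$ down to the Kesten–Stigum scale. The main tool is an entrywise expansion of the leading eigenprojector that loses no factor of $K$ or $\log n$.

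## 1. Introduction

A basic task in network analysis is to divide the nodes of one observed graph into communities. Methods for this task are usually compared under the stochastic block model (SBM) of Holland, Laskey and Leinhardt (1983). One of the simplest is spectral clustering, which runs $k$-means on the rows of the matrix of leading eigenvectors of the adjacency matrix.

The standard guarantee for this method is Theorem 3.1 of Lei and Rinaldo (2015). In the notation of the abstract, if $n\alpha\ge\log n$ and $s\ge C(2+\varepsilon)K$, then the relative errors of $(1+\varepsilon)$-approximate $k$-means, summed over the communities, are $O((2+\varepsilon)K/s)$ with probability at least $1-n^{-1}$. The theorem applies to every SBM of full rank. However, its bound is only polynomial in $s$, it pays a factor $K$, and it needs logarithmic degrees.

Later improvements restrict the model or change the algorithm. Abbe, Fan, Wang and Zhong (2020) obtained the optimal rate for two equal communities with degrees of order $\log n$. L. Lei (2019) and Mao and Zhang (2023) proved exact recovery for growing $K$, under signal conditions with logarithmic factors. The closest result to ours is that of Zhang (2023), who found the exact error exponent at every sparsity level. It concerns a trimmed matrix with weighted eigenvectors, in a planted partition model with bounded $K$, comparable sizes and comparable edge probabilities. Optimal rates are also known after a likelihood or voting refinement [Gao, Ma, Zhang and Zhou (2017), Ding et al. (2025), Zhou (2026)].

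This paper keeps the algorithm and the generality of Lei and Rinaldo and removes all three limitations.

1. The error $K/s$ becomes $e^{-cs}$, and the condition $s\gtrsim K$ becomes $s\gtrsim1$ (Theorem 3.1).
2. The condition $n\alpha\ge\log n$ becomes $\gamma^2\log s\ge(1+\eta)\log n$, and this is sharp (Theorem 3.2). After trimming, no sparsity condition is needed (Theorem 3.3).
3. The error exponent is at least that of an explicit linear oracle (Theorem 4.1). For planted partitions it is minimax optimal whenever $s\to\infty$, for any $K$ (Corollary 4.2).

We also show that $n\alpha$ cannot be replaced by the maximum expected degree in the definition of $s$ (Proposition 4.4).

Section 2 describes the model and the algorithm. Sections 3 and 4 state the results and compare them with earlier work. Section 5 derives them from a few independent components, and Section 6 concludes. Technical proofs are in the Appendix.

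*Notation.* We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and $\|X\|_{L^\nu}=(\mathbb E|X|^\nu)^{1/\nu}$. The indicator of a set or event $V$ is $1_V$, the pseudoinverse of $P$ is $P^+$, and $\Pi^\perp=I_n-\Pi$ for a projector $\Pi$. Positive constants $c,C$ may change from line to line.

## 2. Preliminaries

### 2.1. Model setup

The nodes $1,\dots,n$ are split into $K\ge2$ communities $G_k$ of sizes $n_k\ge n_{\min}$, and $g_i$ is the label of node $i$. For a symmetric matrix $B\in[0,1]^{K\times K}$, put $P_{ij}=B_{g_ig_j}$. The adjacency matrix $A$ is symmetric with zero diagonal, and the $A_{ij}\sim\mathrm{Bernoulli}(P_{ij})$, $i<j$, are independent.

Throughout, $P$ has rank $K$, its nonzero eigenvalues have modulus at least $\gamma$, and its entries are at most $\alpha\le1$. Put
$$E=A-P,\qquad u_k=\frac{1_{G_k}}{\sqrt{n_k}},\qquad \mu_k=\frac{1_{G_k}}{n_k},\qquad \omega_{kl}=\frac1{n_k}+\frac1{n_l}.$$
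With $U=(u_1,\dots,u_K)$, the projector onto the range of $P$ is $\Pi=UU^\top$. Every $v$ in that range satisfies $|v_i|\le\|v\|/\sqrt{n_{g_i}}$.

The loss of a partition $\hat G$ is
$$\mathcal L(\hat G)=\min_\pi\sum_{k=1}^K\frac{|G_k\,\triangle\,\hat G_{\pi(k)}|}{n_k},$$
where $\pi$ runs over permutations. A node of $G_k$ that is labeled $l\neq k$ costs $\omega_{kl}\ge4/n$. This loss dominates the sum of relative errors bounded by Lei and Rinaldo, and hence also the overall proportion of errors.

### 2.2. Spectral clustering

> **Algorithm 1.**
> 1. Form $\hat U\in\mathbb R^{n\times K}$ from orthonormal eigenvectors for the $K$ eigenvalues of $A$ of largest modulus.
> 2. Let $\hat G$ be any $(1+\varepsilon)$-approximate $k$-means partition of the rows of $\hat U$.
> 3. Let $\tilde G$ be the result of $\lceil\log_2n\rceil$ Lloyd steps on these rows, started from $\hat G$.

A Lloyd step assigns each row to a nearest cluster mean, and a row moves only if this strictly decreases its distance. Steps 1 and 2 are the algorithm of Lei and Rinaldo. Step 3 serves only to repair an inexact $k$-means solution: if $\varepsilon=0$, then $\tilde G=\hat G$.

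Let $\hat\Pi=\hat U\hat U^\top$. If $Z$ projects onto the vectors that are constant on the parts of a partition, then the $k$-means cost of that partition is $K-\langle Z,\hat\Pi\rangle$. Every such $Z$ belongs to the convex set
$$\mathcal Z=\{Z\succeq0:\ Z_{ij}\ge0,\ Z\mathbf 1=\mathbf 1,\ \operatorname{tr}Z\le K\}$$
used by Peng and Wei (2007). We consider two variants of the algorithm.

*Relaxed version.* Replace step 2 as follows. Maximize $\langle Z,\hat\Pi\rangle$ over $\mathcal Z$ to additive accuracy $1/n$, and apply a constant-factor $k$-means algorithm [Kanungo et al. (2004)] to the rows of $Z$. This takes time polynomial in both $n$ and $K$. Every upper bound below on $\mathcal L(\tilde G)$ holds for this version, with the condition on $\varepsilon$ dropped.

*Trimming at level $t$.* Before step 1, delete all edges that meet a node of degree greater than $t$. No trimming is done unless we say so.

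### 2.3. Signal and sparsity scaling

Let $d=\max_i\sum_jP_{ij}$ and $s=\gamma^2/(n\alpha)$. Since $\gamma\le\|P\|$ and $\gamma^2\le\|Pu_k\|^2\le n_k\alpha d$,
$$\gamma\le d\le n\alpha,\qquad n_{\min}\alpha\ge\gamma^2/d\ge s,\qquad K\le n/n_{\min}\le n\alpha/s. \tag{2.1}$$
In particular, if $s$ or $\gamma^2/d$ is large, then so are $\gamma$, $n_{\min}$ and $n$. We use this without further mention.

For finer statements define
$$J_k=\min\Big\{\frac{\gamma^2}{\alpha n_k},\ \gamma\sqrt{\frac{n_{\min}}{n_k}}\Big\},\qquad J_{\min}=\min_kJ_k,\qquad \mathcal R(a)=\sum_k\frac n{n_k}e^{-aJ_k}.$$
By (2.1), $s\sqrt{n/n_k}\le J_k\le\gamma$. Applying $x^4\le e^{4(x-1)}$ to $x=\sqrt{n/n_k}$ gives
$$\mathcal R(a)\le\sum_k\frac{n_k}ne^{-as}=e^{-as}\qquad\text{if } as\ge4. \tag{2.2}$$

**Example 2.1 (planted partition).** Let $B_{kk}=p$ and $B_{kl}=q<p$ for $k\ne l$. We take $\alpha=p$ and $\gamma=n_{\min}(p-q)$. For equal sizes, $s=n(p-q)^2/(K^2p)$. When $q\asymp p$, this is the Kesten–Stigum ratio $\gamma^2/d$ up to a constant.

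## 3. Error bound and sparsity threshold

**Theorem 3.1.** *For each $r\ge1$ there are $c,C>0$ such that the following holds. Suppose that*
$$s\ge C,\qquad \gamma^2\log s\ge C\log n, \tag{3.1}$$
*and $\varepsilon K\le cs$. Then with probability at least $1-n^{-r}$,*
$$\mathcal L(\hat G)\le e^{-cs}+C\varepsilon K/s\qquad\text{and}\qquad\mathcal L(\tilde G)\le e^{-cs}. \tag{3.2}$$

Up to the values of the constants, the hypotheses of Lei and Rinaldo imply ours. Of their bound $(2+\varepsilon)K/s$, only the part caused by inexact optimization survives, and Lloyd steps remove that part too.

The rate is optimal up to $c$, because the minimax error for two nearly equal communities is $e^{-\Theta(s)}$ [Zhang and Zhou (2016)]. A lower bound on $s$ is necessary for any method [Mossel, Neeman and Sly (2015)]. The next theorem finds the best constant in the remaining condition.

**Theorem 3.2.** *Fix $\eta\in(0,1)$.*

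*(a) There are $c,C>0$, depending only on $\eta$, such that if $s\ge C$, $\varepsilon K\le cs$ and*
$$\gamma^2\log s\ge(1+\eta)\log n, \tag{3.3}$$
*then (3.2) holds with probability at least $1-n^{-c}-e^{-cs}$.*

*(b) In Example 2.1 with two equal communities, suppose that $s\to\infty$ and $\gamma^2\log s\le(1-\eta)\log n$. Then with probability tending to one, Algorithm 1 with $\varepsilon=0$ misclassifies at least $n/9$ nodes.*

For two equal communities and fixed $\lambda=1-q/p$, the error therefore drops from constant to exponentially small at
$$np=\frac2\lambda\sqrt{\frac{2\log n}{\log\log n}}.$$
The order of this threshold is expected from the size of the eigenvalues created by nodes of high degree [Krivelevich and Sudakov (2003), Benaych-Georges, Bordenave and Knowles (2019)], as Montanari and Sen (2016) point out. Theorem 3.2 adds the constant, the exponential rate immediately above it, and a proof that the $k$-means output fails below it.

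Trimming covers the rest of the range.

**Theorem 3.3.** *There are absolute constants $c,C>0$ such that, if the graph is trimmed at a level $t$ with $Cn\alpha\le t\le\gamma^2/C$ and $\varepsilon Kt\le c\gamma^2$, then $\mathcal L(\tilde G)\le e^{-cs}$ with probability at least $1-n^{-1}-e^{-cs}$.*

The interval for $t$ is nonempty whenever $s\ge C^2$.

## 4. The error exponent

For $i\in G_k$ and $l\ne k$, let
$$X_{il}=\big(EP^+(\mu_l-\mu_k)\big)_i\big/\omega_{kl}.$$
This depends only on the edges at node $i$. An oracle that knows $P$ could assign $P^+Ae_i$ to the nearest of $\mu_1,\dots,\mu_K$. It prefers $l$ to $k$ exactly when $X_{il}>1/2$. The next theorem says that spectral clustering does essentially as well.

**Theorem 4.1.** *Fix $\eta\in(0,1)$, $\kappa\in(0,1/4]$ and $M\ge1$. There are $c=c(\eta)$ and $C=C(\eta,\kappa,M)$ with the following property. Let $\varepsilon\le1/K$, and assume one of these conditions:*

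1. *$s\ge C$ and (3.3) holds;*
2. *$\gamma^2\ge C(d+\log n)$ and $J_{\min}\ge C$;*
3. *the graph is trimmed at a level $t$ with $Cn\alpha\le t\le\gamma^2/C$.*

*Then there is an event $\mathcal E$ with $\mathbb P(\mathcal E^c)\le n^{-c}+C\mathcal R(c)$ such that*
$$\mathbb E\big[1_{\mathcal E}\,\mathcal L(\tilde G)\big]\le4\sum_i\sum_{l\ne g_i}\omega_{g_il}\,\mathbb P\big(X_{il}\ge\tfrac12-\kappa\big)+16\,\mathcal R(M).$$

**Corollary 4.2.** *In Example 2.1, let $p\le1/2$, $\varepsilon\le1/K$, and $n_k=(1+o(1))n/K$ uniformly in $k$. Put $I=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)$. Assume one of these conditions:*

1. *$s\to\infty$ and (3.3) holds for a fixed $\eta$;*
2. *$\gamma^2/(d+\log n)\to\infty$ and $nI/(K\log K)\to\infty$;*
3. *$s\to\infty$, and the graph is trimmed at a level $t$ with $np\ll t\ll\gamma^2$.*

*Then with probability tending to one, $\mathcal L(\tilde G)\le\exp\{-(1-o(1))nI/K\}$.*

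**Corollary 4.3.** *For each $r\ge1$ there is $C$ such that, in any SBM with*
$$\gamma\ge C\Big(\sqrt d+\sqrt{n_{\max}\alpha\log n}+\sqrt{n_{\max}/n_{\min}}\,\log n\Big),\qquad n_{\max}=\max_kn_k,$$
*Algorithm 1 with $\varepsilon=0$ makes no error with probability at least $1-n^{-r}$.*

These corollaries involve $d$, which can be much smaller than $n\alpha$. One might therefore hope for the bound $e^{-c\gamma^2/d}$ in every SBM. This is false, since it would imply exact recovery in the following models.

**Proposition 4.4.** *There is a sequence of SBMs with $K=4$ and $\gamma^2/d\ge cn^{1/20}$ in which, with probability tending to one, Algorithm 1 with $\varepsilon=0$ makes at least one error.*

### Comparisons with existing work

The exponent $nI/K$ is the minimax exponent of Zhang and Zhou (2016). Gao et al. (2017) attain it in polynomial time by likelihood refinement, under a condition of the form $s\gtrsim K$. Ding et al. (2025) attain it when $s\gtrsim\log K$, in expectation and under node corruptions. They ask whether the logarithm can be removed, even without corruptions. Case 3 of Corollary 4.2, with the relaxed version, removes it for the bound in probability, provided that $s\to\infty$, however slowly.

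For a planted partition with equal sizes $m$, Corollary 4.3 requires $m^2(p-q)^2\gtrsim nq+mp\log n$. For $p\le1/2$, this is the condition of Chen and Xu (2016) for convex programming. For a closely related spectral method, Mao and Zhang (2023) require $m^2(p-q)^2\gtrsim np\log^{12}n+m\log n$.

Unlike Zhang (2023), we do not prove a lower bound for each instance. For general $B$, likelihood refinement can have a better exponent than our linear oracle.

## 5. Proof of the main results

The proofs have three components: an entrywise expansion of $\hat\Pi$, bounds on the norm of the noise, and a deterministic analysis of $k$-means. They are linked by the quantities
$$\theta=\|\hat\Pi-\Pi\|,\qquad \xi=\Pi^\perp\hat\Pi U,\qquad b_{il}=\frac1{12\sqrt{n_{g_i}\wedge n_l}},\qquad F=\sum_{i=1}^n\sum_{l=1}^K(|\xi_{il}|-b_{il})_+^2,$$
and, for $i\in G_k$ and $l\ne k$,
$$\zeta_{il}=\big(\Pi^\perp\hat\Pi(\mu_l-\mu_k)\big)_i\big/\omega_{kl}.$$
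The argument of Lei and Rinaldo charges the algorithm for the whole squared Frobenius norm of the perturbation. We charge it only for the excess $F$.

### 5.1. Entrywise perturbation of the principal subspace

Put $\psi(\nu)=(\sqrt{\nu\alpha}+\nu/\sqrt{n_{\min}})/\gamma$. For a deterministic $v$ in the range of $P$ and $\nu\ge2$, Bernstein's inequality gives
$$\|(Ev)_i\|_{L^\nu}\le C\gamma\|v\|\psi(\nu). \tag{5.1}$$
Define the event
$$\Omega=\Omega(\eta,\delta)=\{\|E\|\le(1-\eta)\gamma,\ \|E\Pi\|\le\delta\gamma\}.$$

**Theorem 5.1 (entrywise expansion).** *Let $\eta\in(0,1)$. There are $c,C$, depending only on $\eta$, such that the following holds if $\sqrt d/\gamma\le\delta\le c$. On $\Omega$ we have $\theta\le C\delta$. For every unit vector $x$ in the range of $P$, every node $i$ and every even $\nu\in[2,\gamma]$,*
$$\big\|1_\Omega\,(\Pi^\perp\hat\Pi x-EP^+x)_i\big\|_{L^\nu}\le C\Big(\frac\delta{\sqrt{n_{g_i}}}+\frac{\psi(\nu)}{\log(\nu\wedge\delta^{-1})}\Big). \tag{5.2}$$

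First-order expansions by leaving one node out are the method of Abbe, Fan, Wang and Zhong (2020). Matching the moment order to the signal-to-noise ratio is an idea of Abbe, Fan and Wang (2022). We apply leave-one-out repeatedly, to a resolvent, and close a recursion for its moments.

**Corollary 5.2.** *In Theorem 5.1, let $c$ be small enough and assume $J_{\min}\ge C$.*

*(a) $\mathbb E[1_\Omega F]\le\mathcal R(c)$.*

*(b) If $\delta$ and $1/J_{\min}$ are small enough in terms of $\eta,\kappa,M$, then $\mathbb P(\Omega,\ |\zeta_{il}-X_{il}|>\kappa)\le e^{-M(J_{g_i}\vee J_l)}$.*

*Proof.* Let $i\in G_k$, $m=n_k\wedge n_l$ and $J=J_k\vee J_l$. For $\nu\le J$ we have $\psi(\nu)\le2\sqrt{\nu/(Jm)}$.

For (a), take $x=u_l$ and let $\nu$ be the largest even integer at most $c_1J$, where $c_1$ is small. By (5.1) and (5.2),
$$\|1_\Omega\xi_{il}\|_{L^\nu}\le C(\delta+\sqrt{c_1})/\sqrt m\le b_{il}/e.$$
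Since $(|\xi_{il}|-b_{il})_+^2\le b_{il}^2|\xi_{il}/b_{il}|^\nu$, this entry contributes at most $b_{il}^2e^{-\nu}$ to $\mathbb E[1_\Omega F]$. Now sum, using
$$\sum_{k,l}\frac{n_k}{n_k\wedge n_l}e^{-a(J_k\vee J_l)}\le2\mathcal R(a). \tag{5.3}$$
Inequality (5.3) follows by summing first over the larger community of each pair.

For (b), take $x=(\mu_l-\mu_k)/\sqrt{\omega_{kl}}$ and let $\nu$ be the largest even integer at most $J$. Then (5.2) gives $\|1_\Omega(\zeta_{il}-X_{il})\|_{L^\nu}\le\kappa e^{-2M}$. Apply Markov's inequality. ∎

### 5.2. Spectral bounds and their consequences

By Corollary 3.12 and Remark 3.13 of Bandeira and van Handel (2016), with probability at least $1-n^{-r}$,
$$\|E\|\le C_r\sqrt{d+\log n}. \tag{5.4}$$
This holds for any graph with independent edges and expected degrees at most $d$.

**Lemma 5.3.** *Fix $r\ge1$ and $\delta,\eta\in(0,1)$, and let $s$ be large enough in terms of these.*

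*(a) $\|E\Pi\|\le C_r\sqrt{n\alpha}$ with probability at least $1-n^{-r}$.*

*(b) If $\gamma^2\log s\ge C_{r,\delta}\log n$, then $\|E\|\le\delta\gamma$ with probability at least $1-n^{-r}$.*

*(c) If (3.3) holds, then $\|E\|\le(1-\eta/10)\gamma$ with probability at least $1-n^{-c_\eta}$.*

The next two lemmas extend Corollary 5.2 to small failure probabilities and to trimmed graphs.

**Lemma 5.4.** *For each $r\ge1$ there are $c,C$ such that (3.1) implies $\mathbb P(F>e^{-cs})\le n^{-r}$.*

**Lemma 5.5.** *Let $\hat\Pi$ be computed after trimming at a level $t$ with $Cn\alpha\le t\le\gamma^2/C$. For large $C$, there is an event $\Omega$ of probability at least $1-n^{-1}$ on which $\theta\le C_1\sqrt t/\gamma$ and for which Corollary 5.2(a) holds, with absolute constants $C_1$ and $c$. The bound of Corollary 5.2(b) holds if $C$ is large in terms of $\kappa$ and $M$.*

### 5.3. Error bounds for $k$-means and Lloyd steps

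Both lemmas are deterministic. The first adapts the comparison used for semidefinite relaxations by Fei and Chen (2019) and Giraud and Verzelen (2018). The second is a contraction argument of the kind used by Lu and Zhou (2016) and Gao and Zhang (2022).

**Lemma 5.6.** *Let $\theta\le1/4$. Then $\mathcal L(\hat G)\le8\varepsilon K\theta^2+64F$, provided the right side is below 1. For the relaxed version, the same holds with right side $C(F+1/n)$.*

**Lemma 5.7.** *For $0<\kappa\le1/4$, put*
$$\mathcal N(\kappa)=\sum_i\max_{l\ne g_i}\ \omega_{g_il}\,1\{\zeta_{il}\ge\tfrac12-\kappa\}.$$
*Then $\mathcal N(\kappa)\le144F$. There is an absolute $c_0>0$ such that, if $\theta^2$, $\mathcal N(\kappa)$ and $\mathcal L(\hat G)$ are all at most $c_0\kappa^2$, then $\mathcal L(\tilde G)\le4\mathcal N(\kappa)$.*

### 5.4. Proofs of the upper bounds

*Proof of Theorem 3.1.* Apply Lemmas 5.3(a,b) and 5.4 with $r+1$ in place of $r$, and Theorem 5.1 with $\eta=1/2$ and $\delta=C_{r+1}/\sqrt s$. With probability at least $1-n^{-r}$, we get $\theta^2\le C/s$ and $F\le e^{-cs}$. Lemma 5.6 gives the first bound in (3.2). Lemma 5.7 with $\kappa=1/4$ gives $\mathcal L(\tilde G)\le576F$. Constant factors are absorbed by decreasing $c$. ∎

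*Proof of Theorems 3.2(a) and 3.3.* Under (3.3), Lemma 5.3(a,c) shows that $\Omega(\eta/10,C/\sqrt s)$ has probability at least $1-n^{-c}$. For a trimmed graph, use the event of Lemma 5.5 instead. In both cases, Corollary 5.2(a), (2.2) and Markov's inequality give $\mathbb P(\Omega,\ F>e^{-cs/2})\le e^{-cs/2}$. Conclude by Lemmas 5.6 and 5.7 as before. ∎

*Proof of Theorem 4.1.* In cases 1 and 3, take $\Omega$ as in the previous proof. In case 2, take $\Omega(1/2,\delta)$ with $\delta\gamma$ equal to the right side of (5.4) for $r=1$. In each case, $\theta$ on $\Omega$ and $1/J_{\min}$ are as small as we wish when $C$ is large, and both parts of Corollary 5.2 apply.

Let $\mathcal E=\Omega\cap\{F\le c_1\kappa^2\}$ with $c_1$ small. Corollary 5.2(a) gives the bound on $\mathbb P(\mathcal E^c)$. On $\mathcal E$, Lemmas 5.6 and 5.7 give $\mathcal L(\tilde G)\le4\mathcal N(\kappa/2)$. By Corollary 5.2(b),
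$$\mathbb P\big(\Omega,\ \zeta_{il}\ge\tfrac12-\tfrac\kappa2\big)\le\mathbb P\big(X_{il}\ge\tfrac12-\kappa\big)+e^{-M(J_{g_i}\vee J_l)}.$$
Sum over $i$ and $l$, using $\omega_{kl}\le2/(n_k\wedge n_l)$ and (5.3). ∎

*Proof of Corollary 4.3.* Here $\gamma\ge J_{\min}\ge C\log n$. By (5.4), $\Omega(1/2,\delta)$ has probability at least $1-n^{-r-1}$ for a small constant $\delta$. Also $\mathbb E[1_\Omega F]\le\mathcal R(c)\le n^{-r-3}$. Thus with probability at least $1-n^{-r}$, Lemma 5.6 gives $\mathcal L(\hat G)\le64n^{-2}<4/n$, so the loss is zero. ∎

Theorem 3.2(b), Corollary 4.2 and Proposition 4.4 are proved in Sections A.6–A.8.

## 6. Concluding remarks

In terms of $(n,\alpha,\gamma)$, the worst-case behavior of adjacency spectral clustering is now determined. The signal condition and the exponent are optimal up to constants, and the sparsity threshold is optimal including its constant.

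Some questions remain. Theorem 3.2(b) treats the symmetric model, and particular asymmetric models may be recoverable below the threshold. We do not obtain the exact minimax constant when $s$ stays bounded and $K\to\infty$. We also do not treat degree corrected models.

## Appendix: Technical proofs

### A.1. Proof of Theorem 5.1

We need a version of Rosenthal's inequality with a logarithmic gain, in the spirit of Johnson, Schechtman and Zinn (1985).

**Lemma A.1.** *Let $a_j$ be independent centered Bernoulli variables with parameters $p_j\le\alpha$, and let $v\in\mathbb C^n$. For even $\nu\ge2$, $\nu'\ge\nu$ and $0<L\le\log\nu$,*
$$\|a^\top v\|_{L^\nu}\le\frac{15}L\Big\{e^{L/2}\sqrt{\nu\alpha}\,\|v\|+\nu\Big(\sum_jp_j|v_j|^{\nu'}\Big)^{1/\nu'}\Big\}.$$

*Proof.* Suppose that $v$ is real, and write the expression in braces as $\nu\beta$. For $2\le k\le\nu$,
$$\sum_j\mathbb E|a_jv_j/\beta|^k\le\sum_jp_j\big(|v_j/\beta|^2+|v_j/\beta|^{\nu'}\big)\le\nu e^{-L}+1\le2\nu e^{-L}.$$
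First moments vanish, so expanding the power gives
$$\frac{\mathbb E(La^\top v/\beta)^\nu}{\nu!}\le\prod_j\Big(1+\sum_{k=2}^\nu\frac{L^k}{k!}\,\mathbb E|a_jv_j/\beta|^k\Big)\le e^{2\nu}.$$
Hence $\|a^\top v\|_{L^\nu}\le e^2\nu\beta/L$. For complex $v$, treat the real and imaginary parts separately. ∎

*Step 1: resolvents.* For a set $S$ of nodes, let $E^S$ be $E$ with the rows and columns in $S$ set to zero. Let $T=\lceil\log_2n_{\min}\rceil$, and for $|S|\le T$ put
$$\Omega_S=\big\{\|E^S\|\le(1-\eta)\gamma,\ \ \|E^S\Pi\|\le(\delta+|S|/\sqrt{n_{\min}})\gamma\big\}.$$
Zeroing a row and column cannot increase the norm, and $\|E^{S\cup\{i\}}\Pi\|\le\|E^S\Pi\|+\|E^S\|\,\|\Pi e_i\|$. Thus $\Omega=\Omega_\emptyset$ and $\Omega_S\subset\Omega_{S\cup\{i\}}$. Since $n_{\min}\ge\delta^{-2}$, we have $\delta+T/\sqrt{n_{\min}}\le\eta/3$.

On $\Omega_S$, the norm $\|(P+E^S)v\|$ is at least $(1-\eta/3)\gamma\|v\|$ on the range of $P$, and at most $(1-\eta)\gamma\|v\|$ on its orthogonal complement. By the min-max principle, $P+E^S$ has exactly $K$ eigenvalues outside the circle $|z|=(1-2\eta/3)\gamma$. On this circle, $R^S=(z-P-E^S)^{-1}$ has norm at most $C/\gamma$. The same holds for $\bar R=(z-P)^{-1}$.

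Let $\operatorname{Av}$ denote the average over the circle, and write $R=R^\emptyset$. On $\Omega$,
$$\hat\Pi=I_n-\operatorname{Av}(zR),\qquad (\hat\Pi-\Pi)\Pi=-\operatorname{Av}(zRE\Pi\bar R).$$
The two projectors have equal rank, so $\theta=\|(\hat\Pi-\Pi)\Pi\|\le C\delta$.

Put $y^S=\gamma R^Sx$, $y=y^\emptyset$ and $\bar y=\gamma\bar Rx$. These have norm at most $C$ on the corresponding events, and $\bar y$ lies in the range of $P$. Applying $\Pi^\perp$ to $(z-P-E^S)y^S=\gamma x$ gives $z\Pi^\perp y^S=\Pi^\perp E^Sy^S$. Since also $\bar y$ is analytic inside the circle,
$$\Pi^\perp\hat\Pi x=-\gamma^{-1}\Pi^\perp E\operatorname{Av}y,\qquad P^+x=-\gamma^{-1}\operatorname{Av}\bar y. \tag{A.1}$$
Moreover $y^S-E^Sy^S/z$ lies in the range of $P$. So on $\Omega_S$,
$$|y_i^S-(E^Sy^S)_i/z|\le C/\sqrt{n_{g_i}}. \tag{A.2}$$
In particular, $|y_i^S|\le C/\sqrt{n_{g_i}}$ for $i\in S$.

*Step 2: leaving out one more node.* Let $i\notin S$ and $|S|<T$. Put $S'=S\cup\{i\}$, $y'=y^{S'}$, $h=E^Se_i$ and $a=h-h_ie_i$. The vector $a$ has independent centered entries and is independent of $E^{S'}$.

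From $E^S-E^{S'}=e_ia^\top+he_i^\top$ we get $y^S=y'+R^S(e_i\,a^\top y'+h\,y_i')$. Multiplying by $h^\top$ gives
$$(E^Sy^S)_i=(1+h^\top R^Se_i)\,a^\top y'+(h_i+h^\top R^Sh)\,y_i'.$$
On $\Omega_S$ we have $\|h\|\le\gamma$, and therefore
$$|(E^Sy^S)_i-a^\top y'|\le C\|h\|\big(|a^\top y'|/\gamma+n_{g_i}^{-1/2}\big). \tag{A.3}$$
Together with (A.2), this gives
$$1_{\Omega_S}|y_i^S|\le Cn_{\min}^{-1/2}+C\gamma^{-1}\,|a^\top(1_{\Omega_{S'}}y')|. \tag{A.4}$$

*Step 3: the recursion.* Let $\nu_*$ be the smallest even integer at least $2\gamma$. Then $d^{1/\nu_*}\le\gamma^{1/\gamma}\le2$. Let $v$ be a random vector independent of $a$, with $\|v\|\le\beta$. Conditioning on $v$ and applying Lemma A.1 with $\nu'=\nu_*$ gives, for even $\nu\le\nu_*$ and $0<L\le\log\nu$,
$$\|a^\top v\|_{L^\nu}\le\frac{30}L\Big(e^{L/2}\sqrt{\nu\alpha}\,\beta+\nu\max_j\|v_j\|_{L^{\nu_*}}\Big). \tag{A.5}$$

Fix $z$. Put $\phi_k=\max_{|S|=k}\max_j\|1_{\Omega_S}y_j^S\|_{L^{\nu_*}}$ and $\phi=n_{\min}^{-1/2}+\sqrt{\alpha/\gamma}$. By (A.4) and (A.5) with $\nu=\nu_*$,
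$$\phi_k\le Ce^{L/2}\phi+(C/L)\,\phi_{k+1}\qquad(k<T,\ 1\le L\le\log\nu_*).$$
Choose $L=2C$, which is allowed because $\gamma\ge\delta^{-2}$. Since $\phi_T\le C$ and $2^{-T}\le1/n_{\min}$, iteration gives
$$\phi_0+\phi_1\le C\phi. \tag{A.6}$$

*Step 4: the remainder.* Take $S=\emptyset$. Note that $(E\bar y)_i=a^\top\bar y+h_i\bar y_i$ and $|(\Pi Ey)_i|\le C\delta\gamma/\sqrt{n_{g_i}}$. By (A.1) and (A.3), on $\Omega$,
$$|(\Pi^\perp\hat\Pi x-EP^+x)_i|\le\operatorname{Av}\Big[\frac{|a^\top(y'-\bar y)|}\gamma+\frac{C\|h\|}\gamma\Big(\frac{|a^\top y'|}\gamma+\frac1{\sqrt{n_{g_i}}}\Big)\Big]+\frac{C\delta}{\sqrt{n_{g_i}}}. \tag{A.7}$$

On $\Omega_{\{i\}}$, the vector $y'-\bar y=R^{\{i\}}E^{\{i\}}\Pi\bar y$ has norm at most $C\delta$. Also $\nu\phi\le\gamma\psi(\nu)$ for $\nu\le\gamma$. Apply (A.5) and (A.6) with $L=\log(\nu\wedge\delta^{-1})$. The first term of (A.7), restricted to $\Omega$, then has $L^\nu$ norm at most $C\psi(\nu)/L$.

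In the same way, $\|1_\Omega a^\top y'\|_{L^{2\nu}}\le C\gamma\psi(\nu)$. Let $D_i$ be the degree of node $i$. Then $\|h\|^2\le D_i+d$ and $\|D_i\|_{L^\nu}\le C(d+\nu)\le Cd$. So $\|h\|/\gamma$ has $L^{2\nu}$ norm at most $C\delta$. By Cauchy–Schwarz, the other terms of (A.7) contribute at most $C\delta(\psi(\nu)+n_{g_i}^{-1/2})$. Since $\delta\le1/L$, (5.2) follows. ∎

### A.2. Proof of Lemma 5.3

We use three facts. First, $\mathbb P(D_i\ge t)\le(en\alpha/t)^t$. For fixed $\beta>0$ and $s\to\infty$, this gives
$$\mathbb P(D_i\ge\beta\gamma^2)\le\exp\{-(1-o(1))\beta\gamma^2\log s\}. \tag{A.8}$$

Second, if $n\alpha=O(\log n)$, then for large $n$,
$$\mathbb P(\text{some two nodes have three common neighbors})\le n^5\alpha^6\le n^{-1/2}. \tag{A.9}$$

Third, Theorem 1.1 of Le, Levina and Vershynin (2017) gives the following with probability at least $1-n^{-r}$. For every set of at most $10/\alpha$ nodes, and every graph $A'$ obtained by deleting some edges that meet this set, $\|A'-\mathbb EA\|\le C_r(\sqrt{n\alpha}+\sqrt{d'})$. Here $d'$ is the maximum degree of $A'$.

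Let $t\ge15n\alpha$, $H_t=\{i:D_i>t\}$ and $k=\lceil1/\alpha\rceil$. If $|H_t|\ge k$, then some $k$ nodes meet at least $kt/2$ edges. This has probability at most $(en/k)^k(2en\alpha/t)^{kt/2}\le e^{-n}$. Hence, with probability at least $1-n^{-r}-e^{-n}$,
$$\|A'-P\|\le C_r\sqrt t \tag{A.10}$$
for every $A'$ of maximum degree at most $t$ obtained by deleting edges that meet $H_t$.

*(a)* If $n\alpha\ge\log n$, use (5.4). Otherwise $K\le\log n$ by (2.1). Let $E_+$ be the strictly upper triangular part of $E$. The rows of $E_+U$ are independent. Its entries have $L^{2\nu}$ norm at most $C_\nu\sqrt\alpha$, by Bernstein's inequality and $n_{\min}\alpha\ge1$.

The mean of $(E_+U)^\top E_+U$ is diagonal, with entries at most $n\alpha$. By the Marcinkiewicz–Zygmund inequality, each entry of this matrix deviates from its mean by at most $C_\nu\alpha\sqrt n$ in $L^\nu$. Thus $\mathbb P(\|E_+U\|^2>2n\alpha)\le(C_\nu K^2/\sqrt n)^\nu$, which suffices for a large fixed $\nu$. The lower triangular part is handled in the same way, and the diagonal has norm at most 1.

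*(b)* Take $t=\beta\gamma^2$ with $\beta$ small. By (A.8), $H_t$ is empty with probability at least $1-n^{-r-1}$. Apply (A.10), with $r+1$ in place of $r$, to $A'=A$.

*(c)* We follow the decomposition into stars of Krivelevich and Sudakov (2003). By (b) we may assume $\gamma^2\le C\log n$, so (A.9) applies. By (A.8), the maximum degree $\Delta$ is at most $(1-\eta/4)\gamma^2$ with probability at least $1-n^{-\eta/3}$. Let $A'$ be the graph trimmed at $t=\beta\gamma^2$, where $\beta$ is so small that (A.10) gives $\|A'-P\|\le\eta\gamma/100$. Write $H=H_t$ and $k=\lceil9/\beta\rceil$.

Suppose that some ball of radius 2 contains $k$ nodes of $H$. Then the graph contains a tree on at most $2k+1$ nodes, of which $k$ have at least $t/2$ neighbors outside the tree. These $k$ events are independent of each other and of the edges of the tree. By (A.8), the expected number of such trees is at most $C_kn(n\alpha)^{2k}n^{-\beta k/3}\le n^{-1}$.

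If there is no such ball, then $\|A_{HH}\|\le k$. By (A.9), the row sums of $A_{HH^c}A_{HH^c}^\top$ are then at most $\Delta+2k$. So
$$\|A-A'\|\le k+\sqrt{\Delta+2k}\le(1-\eta/8)\gamma+3k.$$
Adding $\|A'-P\|$ proves (c), since $\gamma$ is large. ∎

### A.3. Proof of Lemma 5.4

Fix a small constant $\delta$ and put $\nu=40(r+1)$. Let $\mathcal A_0=\{\|E\|\le\delta\gamma\}$ and $\mathcal A_1=\{\|E\|\le\delta\gamma/2\}$. By Lemma 5.3(b), $\mathbb P(\mathcal A_1^c)\le n^{-2\nu}$. By Corollary 5.2(a) and (2.2), $\mathbb E[1_{\mathcal A_0}F]\le e^{-cs}$. If $cs\ge2(r+1)\log n$, Markov's inequality finishes the proof. So assume $s\le C\log n$.

Let $Y=1_{\mathcal A_0}\min(1,\sqrt F)$, and let a superscript $ij$ indicate that the edge $ij$ has been flipped. Resampling this edge flips it with probability $|E_{ij}|$. Theorem 2 of Boucheron, Bousquet, Lugosi and Massart (2005) therefore gives
$$\|(Y-\mathbb EY)_+\|_{L^\nu}\le C\sqrt\nu\,\|\sqrt V\|_{L^\nu},\qquad V=\sum_{i<j}|E_{ij}|\,(Y-Y^{ij})_+^2. \tag{A.11}$$
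Always $V\le n^2$, so $\|1_{\mathcal A_1^c}\sqrt V\|_{L^\nu}\le1/n$.

Now work on $\mathcal A_1$. Every single flip stays in $\mathcal A_0$, and $\sum_j|E_{ij}|\le2\|E\|^2+3d\le\gamma^2$. The quantity $\sqrt F$ is the distance from $\xi$ to a box, so it is a convex 1-Lipschitz function of $\hat\Pi U$. For a subgradient $W$, which satisfies $\|W\|_F\le1$,
$$(Y-Y^{ij})_+\le\gamma\operatorname{Av}\big|\operatorname{tr}W^\top(R^{ij}-R)U\big|.$$
With $D=A^{ij}-A$, we have $R^{ij}-R=R(D+DR^{ij}D)R$. Put $Q=(\gamma RU)(\gamma RW)^\top$. The trace has modulus at most $C\gamma^{-2}\{|Q_{ij}|+|Q_{ji}|+(|Q_{ii}|+|Q_{jj}|)/\gamma\}$. Hence
$$V\le\frac C{\gamma^2}\operatorname{Av}\Big(\sum_{i\ne j}|E_{ij}||Q_{ij}|^2+\sum_i|Q_{ii}|^2\Big)\le C\min\{\gamma^{-2},\ \operatorname{Av}\rho^2\},$$
where $\rho$ is the largest row norm of $\gamma RU$. The first bound in the minimum uses $\|Q\|_F\le C$. The second uses $|Q_{ij}|\le\rho\,\|e_j^\top\gamma RW\|$.

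If $\gamma\ge n^{1/10}$, then $\sqrt V\le Cn^{-1/10}$ on $\mathcal A_1$. Otherwise (2.1) gives $K\le n^{1/5}$ and $1/n_{\min}\le\alpha\le n^{-4/5}$. Since $\nu_*\ge\nu$, (A.6) then gives
$$\|1_{\mathcal A_1}\rho\|_{L^\nu}\le C\sqrt K\,(nK)^{1/\nu_*}\,n^{-2/5}\le Cn^{-1/10}.$$
In both cases, (A.11) and Markov's inequality give $Y\le e^{-cs/2}+n^{-1/20}$ with probability at least $1-n^{-r-1}$. As $s\le C\log n$, this bound is at most $e^{-c's}$. ∎

### A.4. Proof of Lemma 5.5

Trimming creates dependence only near nodes of high degree. We show that this effect is negligible in $L^2$. Splitting coordinates into a controlled part and an $L^2$-small part is related to the truncation used by Zhang (2023).

*The events.* Redefine $E^S$ as follows. Trim the graph induced on $S^c$ at level $t$, subtract $P$ on $S^c\times S^c$, and put zeros elsewhere. The symbol $E$ still denotes the untrimmed $A-P$. Let $\delta=C_2\sqrt t/\gamma$ and
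$$\Omega_S=\{\|E^{S'}\|\le\delta\gamma\text{ for all }S'\supseteq S\}.$$
These events are nested, and $\Omega_S$ depends only on the edges within $S^c$.

Given $S$, delete the edges that meet $H_t\cap S$, the edges between $H_t$ and $S$, and the edges that meet a node trimmed in the induced graph. All these edges meet $H_t$. The resulting graph has maximum degree at most $t$, and its restriction to $S^c$ is the trimmed induced graph. So (A.10) gives $\mathbb P(\Omega_\emptyset)\ge1-n^{-1}$ for an absolute $C_2$. Take $\Omega=\Omega_\emptyset$.

Step 1 of Section A.1 applies with $\eta=1/2$ and with $E^\emptyset$ in place of $E$. In particular, $\theta\le C\delta$. For $i\notin S$, let $\mathcal B$ be the event that $i$ or one of its neighbors has degree above $t$ in the graph induced on $S^c$. Then
$$\mathbb P(\mathcal B)\le(1+n\alpha)\big(en\alpha/(t-1)\big)^{t-1}\le e^{-t}.$$
Outside $\mathcal B$, removing $i$ changes the trimming of no other node. So (A.3), (A.4) and (A.7) hold outside $\mathcal B$, with $a$ and $h$ taken from the untrimmed graph.

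*The contribution of $\mathcal B$.* The vector $v=y^S-E^Sy^S/z$ lies in the range of $P$. With $k=\lceil\gamma\rceil$,
$$y^S=\sum_{j<k}(E^S/z)^jv+(E^S/z)^ky^S.$$
The absolute row sums of $E^S/z$ are at most $3t/\gamma$, and $t/\gamma$ is large. So on $\Omega_S$, the sum has entries at most $C(3t/\gamma)^k/\sqrt{n_{\min}}\le Ce^{t/4}/\sqrt{n_{\min}}$. The last term has norm at most $C(2\delta)^k$ on $\Omega_S$. Its coordinates, multiplied by $1_{\Omega_S}$, are exchangeable within $G_{g_i}\setminus S$, a set of at least $n_{\min}/2$ nodes. Therefore
$$\|1_{\Omega_S\cap\mathcal B}\,y_i^S\|_{L^2}\le\varrho:=C\big(e^{-t/4}+(2\delta)^\gamma\big)/\sqrt{n_{\min}}.$$
Since $n/n_{\min}\le\gamma^2$, a large constant in the hypothesis ensures $n\varrho^2\le e^{-2M\gamma}$. For part (a) we take $M=1$.

*The recursion.* By downward induction on $|S|$, we write $1_{\Omega_S}y^S=v^S+w^S$. Both parts will depend only on the edges within $S^c$, with $|v_i^S|\le1_{\Omega_S}|y_i^S|$ and $\|w_i^S\|_{L^2}\le2\varrho$. If $|S|=T$ or $i\in S$, take $w_i^S=0$. Otherwise, by (A.4),
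$$1_{\Omega_S}|y_i^S|\le\Big[Cn_{\min}^{-1/2}+\frac C\gamma|a^\top v^{S'}|\Big]+\Big[\frac C\gamma|a^\top w^{S'}|+1_{\Omega_S\cap\mathcal B}|y_i^S|\Big].$$
Define $v_i^S$ by clipping the modulus of $1_{\Omega_S}y_i^S$ at the first bracket. Then $|w_i^S|$ is at most the second bracket. By independence, its $L^2$ norm is at most $2C\varrho\sqrt d/\gamma+\varrho\le2\varrho$. The parts $v^S$ obey the recursion of Step 3, so (A.6) holds for them.

*The remainder.* In (A.7), split $1_{\Omega_{\{i\}}}y'$ in this way. Split $1_{\Omega_{\{i\}}}(y'-\bar y)$ by clipping coordinate $j$ at $|v_j^{\{i\}}|+|\bar y_j|$. The clipped vector still has norm at most $C\delta$, and the excess in coordinate $j$ is at most $|w_j^{\{i\}}|$. Step 4 applies to the clipped parts. The other parts contribute at most $C\varrho$ in $L^2$, since $\|h\|\le\gamma$ on $\Omega\setminus\mathcal B$.

On $\Omega\cap\mathcal B$, use $|(\Pi^\perp\hat\Pi x)_i|\le\operatorname{Av}|y_i|+Cn_{\min}^{-1/2}$, and bound $(EP^+x)_i$ by Hölder's inequality and (5.1) with $\nu=4$. Both terms contribute at most $C\varrho$ in $L^2$.

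Thus the remainder in (5.2) is the sum of a term that obeys (5.2) and a term of $L^2$ norm at most $C\varrho$. In the proof of Corollary 5.2, the second term adds at most $CnK\varrho^2$ to twice the bound in (a), and at most $C\kappa^{-2}n\varrho^2$ to the probability in (b). Both are absorbed, because $K\le\gamma^2$ and every $J_k\le\gamma$. ∎

### A.5. Proofs of Lemmas 5.6 and 5.7

*Proof of Lemma 5.6.* Let $Z\in\mathcal Z$, so that $0\preceq Z\preceq I_n$. Put $\ell=\ell(Z)=K-\langle Z,\Pi\rangle$ and $W=ZU-U$. The matrices $\Pi-\Pi Z\Pi$ and $\Pi^\perp Z\Pi^\perp$ are positive semidefinite. The first has trace $\ell$ and the second has trace at most $\ell$. Also $\Pi\hat\Pi\Pi\succeq(1-\theta^2)\Pi$ and $\Pi^\perp\hat\Pi\Pi^\perp\preceq\theta^2\Pi^\perp$. Splitting $\hat\Pi$ into blocks and using $U^\top\xi=0$ gives
$$\langle\Pi-Z,\hat\Pi\rangle\ge(1-2\theta^2)\ell-2\langle W,\xi\rangle.$$

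We bound $W$ in two norms. First, $\|W\|_F^2\le\operatorname{tr}U^\top(I_n-Z)U=\ell$. Next, let $z_{kl}$ be the sum of the entries of $Z$ on $G_k\times G_l$. Then $\ell=\sum_{k\ne l}z_{kl}/n_k=\frac12\sum_{k\ne l}z_{kl}\omega_{kl}$, and
$$12\sum_{i,l}|W_{il}|\,b_{il}=\sum_{k\ne l}\frac{z_{kl}}{\sqrt{n_l(n_k\wedge n_l)}}+\ell\le3\ell.$$
Hence $2\langle W,\xi\rangle\le\ell/2+2\sqrt{\ell F}\le5\ell/8+8F$. Since $\theta\le1/4$,
$$\ell(Z)\le4\langle\Pi-Z,\hat\Pi\rangle+32F. \tag{A.12}$$

For a $(1+\varepsilon)$-approximate partition, $\langle\Pi-Z,\hat\Pi\rangle\le\varepsilon(K-\langle\Pi,\hat\Pi\rangle)\le\varepsilon K\theta^2$. For the relaxed solution, this inner product is at most $1/n$, and $\|Z-\Pi\|_F^2\le2\ell(Z)$. The projector $Z'$ of the rounded partition then satisfies
$$\sqrt{\ell(Z')}=\|(I_n-Z')\Pi\|_F\le C\|\Pi^\perp Z\|_F+\|Z-\Pi\|_F\le C\sqrt{\ell(Z)}.$$

It remains to show that a partition with $\ell<1/2$ has $\mathcal L\le2\ell$. Let $\hat n_a=|\hat G_a|$ and $N_{ak}=|\hat G_a\cap G_k|$. Let $V_k$ be the union of the clusters in which $G_k$ has a strict majority. Then
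$$\ell=\sum_k\frac1{n_k}\sum_a\frac{N_{ak}(\hat n_a-N_{ak})}{\hat n_a}\ge\frac12\sum_k\frac{|G_k\,\triangle\,V_k|}{n_k}.$$
The $V_k$ are disjoint, and they are nonempty when $\ell<1/2$. So each is exactly one cluster, and $\mathcal L\le2\ell$. ∎

*Proof of Lemma 5.7.* Let $i\in G_k$, $l\ne k$ and $\omega=\omega_{kl}$. Put $r_{ia}=(|\xi_{ia}|-b_{ia})_+$ for every label $a$. Then
$$\omega\zeta_{il}=\frac{\xi_{il}}{\sqrt{n_l}}-\frac{\xi_{ik}}{\sqrt{n_k}}\le\frac\omega6+\sqrt{\omega(r_{il}^2+r_{ik}^2)}.$$
So $\zeta_{il}\ge1/4$ implies $\omega\le144(r_{il}^2+r_{ik}^2)$. Summing over $i$ gives $\mathcal N(\kappa)\le144F$.

Now take a partition with loss $\mathcal L\le2c_0\kappa^2$, labeled optimally. Put $\hat\mu_k=1_{\hat G_k}/\hat n_k$ and $f_k=\Pi^\perp\hat\Pi(\hat\mu_k-\mu_k)$. Since $\|\hat\mu_k-\mu_k\|^2=|G_k\triangle\hat G_k|/(n_k\hat n_k)$,
$$\sum_kn_k\|\hat\mu_k-\mu_k\|^2\le2\mathcal L,\qquad\sum_kn_k\|f_k\|^2\le2\theta^2\mathcal L.$$
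The distance from row $i$ of $\hat U$ to the mean of cluster $l$ is $\|\hat\Pi(e_i-\hat\mu_l)\|$. Expanding with $e_i-\mu_k=\Pi^\perp e_i$ gives
$$\|\hat\Pi(e_i-\hat\mu_k)\|^2-\|\hat\Pi(e_i-\hat\mu_l)\|^2=2\omega\Big[\zeta_{il}-\frac12+O(\theta+\sqrt{\mathcal L})\Big]+2(f_l-f_k)_i. \tag{A.13}$$
For small $c_0$, the error term has modulus at most $\kappa/2$.

If the Lloyd step labels node $i$ by $l$, then either $\zeta_{il}\ge1/2-\kappa$ or $(f_l-f_k)_i\ge\kappa\omega/2$. In the second case, Cauchy–Schwarz gives $\omega\le4\kappa^{-2}\{n_k(f_k)_i^2+n_l(f_l)_i^2\}$. The new loss is therefore at most
$$\mathcal N(\kappa)+8\kappa^{-2}\theta^2\mathcal L\le\mathcal N(\kappa)+\mathcal L/2\le 2c_0\kappa^2.$$
By induction, $\mathcal L(\tilde G)\le2\mathcal N(\kappa)+1/n$. A nonzero loss is at least $4/n$, so $\mathcal L(\tilde G)\le4\mathcal N(\kappa)$. ∎

### A.6. Proof of Theorem 3.2(b)

All claims in this proof hold with probability tending to one. Define $\tau>\gamma$ by
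$$\tau^2\log\frac{\tau^2}{np}=(1-\eta/2)\log n.$$
Then $np\ll\tau^2\ll\log n$ and $\limsup\gamma/\tau<1$. Fix $\rho$ strictly between this limit and 1. All degrees are at most $\log n$, and (A.9) applies. With $e_0=\mathbf 1/\sqrt n$ and $\sigma=(1_{G_1}-1_{G_2})/\sqrt n$, we have $P=d\,e_0e_0^\top+\gamma\sigma\sigma^\top$.

*Step 1: two eigenvalues of $A$ have modulus at least $\tau$.* Take two disjoint subsets of $G_1$ of size $n'=\lfloor n/4\rfloor$. The degrees from the first into the second are independent. Each equals $j=\lceil\tau^2\rceil+2$ with probability at least
$$(n'p/j)^j(1-p)^{n'}=n^{-1+\eta/2+o(1)}.$$
So two nodes have degree at least $\tau^2+2$. By (A.9), the Gram matrix of their columns in $A$ is at least $\tau^2I_2$, which proves the claim.

*Step 2: $\|\hat\Pi\sigma\|=o(1/\log n)$.* Let $k=\lceil(\log\log n)^2\rceil$, so that $(\log n)^k=n^{o(1)}$. Let $A'$ be the graph trimmed at $t=\beta\tau^2$. For a small fixed $\beta$, (A.10) gives $\|A'-d\,e_0e_0^\top\|\le\rho\tau$. Hence
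$$\|A'^{\,j+1}\sigma\|\le\rho\tau\|A'^{\,j}\sigma\|+d\,|m_j|,\qquad m_j=e_0^\top A'^{\,j}\sigma.$$

Exchanging the two communities shows that $\mathbb Em_j=0$. Flipping one edge of $A$ changes $A'$ only at edges that meet its endpoints. At most $2(j+1)t^j$ walks of length $j$ in $A'$ visit these endpoints. So for $j\le k$, a flip changes $m_j$ by at most $n^{-1+o(1)}$. The Efron–Stein inequality gives $\operatorname{Var}m_j\le n^2p\cdot n^{-2+o(1)}=n^{-1+o(1)}$. Thus $\max_{j\le k}|m_j|\le n^{-1/3}$, and $\|A'^{\,k}\sigma\|\le(\rho\tau)^k+n^{-1/4}$.

By (A.8) with $\tau$ in place of $\gamma$, and Markov's inequality, $|H_t|\le n^{1-\beta/4}$. The vectors $A^k\sigma$ and $A'^{\,k}\sigma$ have entries at most $n^{-1/2+o(1)}$, and they differ only within distance $k$ of $H_t$. So they differ in norm by at most $n^{-\beta/8+o(1)}$. By Step 1,
$$\|\hat\Pi\sigma\|\le\tau^{-k}\|A^k\sigma\|\le\rho^k+n^{-c}=o(1/\log n).$$

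*Step 3: the $k$-means optimum.* Write $v^\circ$ for the projection of $v$ onto $e_0^\perp$. The $k$-means solution $(V,V^c)$ maximizes $\|\hat\Pi1_V^\circ\|/\|1_V^\circ\|$. Call the maximum $\Lambda$, so that $\|\hat\Pi1_V^\circ\|\le\Lambda\sqrt{|V|}$ for every $V$.

The range of $\hat\Pi$ contains a unit vector $v\perp e_0$, and $|v^\top1_V|\le\Lambda\sqrt{|V|}$ for every $V$. So the $j$th largest entry of $v$, and that of $-v$, is at most $\Lambda/\sqrt j$. This gives $1\le2\Lambda^2(1+\log n)$. By Step 2, $\|\hat\Pi\sigma\|=o(\Lambda)$.

Let $V_1\subset G_1$ and $V_2\subset G_2$ be the misclassified sets, with $fn$ nodes in total. The output corresponds to the vector $\hat\sigma=\sigma+2(1_{V_2}-1_{V_1})/\sqrt n$, and $\|\hat\sigma^\circ\|^2\ge1-4f^2$. By optimality,
$$\Lambda\sqrt{1-4f^2}\le\|\hat\Pi\hat\sigma^\circ\|\le o(\Lambda)+2\sqrt{2f}\,\Lambda.$$
Hence $4f^2+8f\ge1-o(1)$, which forces $f>1/9$. ∎

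### A.7. Proof of Corollary 4.2

Put $m=n/K$. We have $I\asymp(p-q)^2/p$ and $J_k\asymp mI\asymp Ks$. So in all three cases, $mI/\log K\to\infty$ and $\mathcal R(c)\to0$. For a large absolute $M$, eventually $\mathcal R(M)\le e^{-mI}$.

Fix $\kappa\in(0,1/4]$, $i\in G_k$ and $l\ne k$. Put
$$w=P^+(\mu_l-\mu_k)/\omega_{kl},\qquad w^0=\frac{1_{G_l}-1_{G_k}}{2m(p-q)}.$$
Since $P(\mu_l-\mu_k)=(p-q)(1_{G_l}-1_{G_k})$, both vectors are within $o(\sqrt m/\gamma)$ of $(\mu_l-\mu_k)/(2(p-q))$. By (5.1) with $\nu\asymp mI$, eventually $\mathbb P(|(E(w-w^0))_i|>\kappa)\le e^{-mI}$. Outside this event, $X_{il}\ge1/2-\kappa$ implies, for large $n$,
$$\sum_{j\in G_l}E_{ij}-\sum_{j\in G_k\setminus\{i\}}E_{ij}\ge(1-5\kappa)\,m(p-q).$$

Let $f(u)=-\log\{(1-q+qe^u)(1-p+pe^{-u})\}$. Its maximum is $I$, attained at $u_*=\frac12\log\frac{p(1-q)}{q(1-p)}\in(0,\infty]$. For $u=\min(u_*,\kappa^{-1/2})$, Chernoff's inequality bounds the probability of the last display by $\exp\{-mf(u)+6\kappa\,m\,u\,(p-q)\}$.

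If $q\ge p/2$, then $u=u_*\le2(p-q)/p$, so $f(u)=I$ and $u(p-q)\le CI$. If $q<p/2$, then $I\asymp p$ and $u(p-q)\le CI/\sqrt\kappa$. In this case $e^{-f(u)}\le e^{-I}+2pe^{-1/\sqrt\kappa}$, so $f(u)\ge(1-C\sqrt\kappa)I$.

Theorem 4.1 now gives $\mathbb E[1_{\mathcal E}\mathcal L(\tilde G)]\le CK^2e^{-(1-C\sqrt\kappa)mI}$ with an absolute $C$, and $\mathbb P(\mathcal E)\to1$. Apply Markov's inequality and let $\kappa\to0$ slowly. ∎

### A.8. Proof of Proposition 4.4

For an integer $N\to\infty$, let $n_1=n_2=N^{20}$, $n_3=N^{14}$ and $n_4=N^8$. Put
$$B_{kk}=2N^4/n_k,\qquad B_{13}=N^{-13},\qquad B_{34}=N^{-7},\qquad B_{24}=N^{-16},$$
extend $B$ symmetrically, and set its other entries to zero. The matrix $N^{-4}U^\top PU$ converges to the matrix with diagonal entries 2, entries 1 in positions $\{1,3\}$ and $\{3,4\}$, and zeros elsewhere. This limit is positive definite. Its inverse has $(4,1)$ entry $1/4$ and $(4,2)$ entry 0.

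Thus we may take $\gamma\asymp N^4$, while $d\sim N^7$. By (5.4), $\Omega(1/2,\delta)$ holds with probability tending to one for some $\delta\to0$.

Let $x=(u_1-u_2)/\sqrt2$ and $\bar v=P^+x$. Then $\bar v\ge cN^{-8}$ on $G_4$, and $|\bar v|\le CN^{-14}$ on $G_2$. Let $V$ be the set of nodes of $G_2$ with a neighbor in $G_4$. With probability tending to one:

- $|V|\ge N^{12}/2$;
- all degrees in $G_2$ are $O(N^4)$;
- the rows of $E$ indexed by $G_2$ form a matrix of norm $O(N^2)$.

The last claim is (5.4), applied to the subgraph of edges that meet $G_2$. For $i\in V$, we get $(E\bar v)_i=(A\bar v)_i-x_i\ge cN^{-8}$.

By (A.1), $\Pi^\perp\hat\Pi x=\Pi^\perp Ev$ with $v=-\gamma^{-1}\operatorname{Av}y$. Since $y-\bar y=RE\bar y$, we have $\|v-\bar v\|=o(N^{-4})$. So some $i\in V$ has $|(E(v-\bar v))_i|=o(N^{-8})$. Also $|(\Pi Ev)_i|=O(N^{-10})$. For this node,
$$\zeta_{i1}=(\Pi^\perp\hat\Pi x)_i/\sqrt{\omega_{12}}\ge cN^2.$$
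By (A.13), applied to the true partition, row $i$ is strictly closer to the mean of $G_1$ than to the mean of $G_2$. So the true partition does not minimize the $k$-means cost. ∎
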